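# The mapping cone axiom for $n$-angulated categories and higher preprojective algebras

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We prove that the mapping cone axiom of Geiss, Keller and Oppermann is independent of the other axioms of an $n$-angulated category, for every $n\ge4$ and in every characteristic. The counterexamples are categories of projective modules over higher preprojective algebras and their double covers. For every even $n\geq 4$ we also construct an $n$-angulated category which is not algebraic.

Classification Code: 18G80, 16E05, 16G10.

## 1. Introduction

An *$n$-angulated category* is an additive category $\mathcal F$ with an automorphism $\Sigma$ and a class of sequences
$$X_1\to X_2\to\cdots\to X_n\to\Sigma X_1$$
subject to four axioms (F1)–(F4), recalled in Section 2. When only (F1)–(F3) are required, it is called *pre-$n$-angulated*. For $n=3$ these are the triangulated and pre-triangulated categories, and (F4) is Neeman's form of the octahedral axiom [N]. The notion was introduced in [GKO] to axiomatize cluster tilting subcategories. Bergh and Thaule showed that (F4) is equivalent to a higher octahedral axiom [BT].

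A basic question is whether (F4) follows from the other axioms. For $n=3$ it was recently answered in the negative by Chen, Ivanov, Liu, Lu, Sosnilo and Zhang [CI+], starting from the preprojective algebra of type $\mathbb A_5$. He and Le [HL] then obtained families over any field. To our knowledge, the question has remained open for $n\ge4$. A pre-$n$-angulation on the projective modules of an algebra forces $\Omega^n$ to permute the simple modules, so the algebra has to change with $n$.

A second question is whether every $n$-angulated category is algebraic, that is, comes from a cluster tilting subcategory of a dg enhanced triangulated category. Bergh, Jasso and Thaule [BJT], extending [MSS], showed that the free $\mathbb Z/4$-modules give a counterexample for odd $n$. We know of no earlier counterexample for even $n$.

We approach both questions through periodic bimodule resolutions, which Andreu Juan [A] also used for the Hochschild cohomology of the preprojective algebras of type $\mathbb L_n$. There the twist in a periodic bimodule resolution is identified exactly, by means of a Nakayama form. This makes the periodicity an invertible class in stable cohomology, and gives a perfect duality on that cohomology. Here we regard a pre-$n$-angulation as a perturbation of the periodicity class, and use a similar duality, on the stable module category, to test (F4). Our main results are the following.

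**Theorem 1.1.** *Let $K$ be an algebraically closed field and let $n\geq3$. There are a finite dimensional self-injective $K$-algebra $\widetilde\Lambda$, an automorphism $\Sigma$ of $\operatorname{proj}\widetilde\Lambda$, and pairwise distinct pre-$n$-angulations $\mathcal N_\lambda$ $(\lambda\in K)$ of $(\operatorname{proj}\widetilde\Lambda,\Sigma)$ such that $\mathcal N_\lambda$ satisfies (F4) if and only if $\lambda=0$.*

**Theorem 1.2.** *Let $K$ be a perfect field and let $n\ge4$ be even. Let $\Sigma$ be the twist of $K[x]/(x^3)$-modules by the automorphism $x\mapsto x+x^2$. Then $(\operatorname{proj}K[x]/(x^3),\Sigma)$ has an $n$-angulation, and no $n$-angulation of it is algebraic over $K$.*

**Remark 1.3.** We claim nothing new for $n=3$, where our algebra is the preprojective algebra of type $\mathbb A_5$. The description of pre-$n$-angulations by periodicity isomorphisms is due to Heller [H] and to [GKO]. Perturbing such an isomorphism is the strategy of [CI+] and [HL], and Proposition 2.4 should be compared with the obstructions to the octahedral axiom in [HL]. Theorem 1.2 is a counterpart of the exotic structure on $\operatorname{proj}P(\mathbb L_2)$ found by Díaz Cabrera and Muro [DM] and shown to be triangulated in [HL]. The main new ingredient is Section 3, where the modules needed for all $n$ are obtained from points of a Calabi–Yau Geigle–Lenzing projective space.

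The paper is arranged as follows. Section 2 attaches a pre-$n$-angulation to each periodicity class and identifies the obstruction to (F4). Section 3 introduces the algebras and finds a special triangle in their stable categories. Section 4 constructs the perturbation. Section 5 proves the two theorems.

## 2. Preliminaries

Modules are finite dimensional right modules, and $D=\operatorname{Hom}_K(-,K)$. In this section $\mathcal A$ is the module category of a finite dimensional self-injective algebra, $\mathcal F$ is its subcategory of projective modules, and $\Sigma$ is an automorphism of $\mathcal A$. The stable category $\underline{\mathcal A}$ has suspension $[1]=\Omega^{-1}$. We identify $\operatorname{Ext}^j(N,M)$ with $\underline{\operatorname{Hom}}(N,M[j])$ for $j\geq1$, and write Yoneda products by juxtaposition.

### 2.1 The axioms

An *$n$-$\Sigma$-sequence* $X$ is a diagram $X_1\xrightarrow{\alpha_1}X_2\to\cdots\to X_n\xrightarrow{\alpha_n}\Sigma X_1$ in $\mathcal F$. The axioms for a class $\mathcal N$ of such sequences are the following.

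**(F1)** $\mathcal N$ is closed under isomorphisms, direct sums and direct summands. It contains all sequences $P\xrightarrow{1}P\to0\to\cdots\to0\to\Sigma P$. Every morphism of $\mathcal F$ is the first map of a member of $\mathcal N$.

**(F2)** $(\alpha_1,\dots,\alpha_n)$ lies in $\mathcal N$ if and only if $(\alpha_2,\dots,\alpha_n,(-1)^n\Sigma\alpha_1)$ does.

**(F3)** If $X=(\alpha_j)$ and $Y=(\beta_j)$ lie in $\mathcal N$, then every pair $(\varphi_1,\varphi_2)$ with $\varphi_2\alpha_1=\beta_1\varphi_1$ extends to a morphism $\varphi:X\to Y$.

**(F4)** In (F3), $\varphi$ can be chosen so that its cone $C(\varphi)$ lies in $\mathcal N$. The cone has terms $X_2\oplus Y_1,\dots,\Sigma X_1\oplus Y_n$ and maps $\begin{pmatrix}-\alpha_{j+1}&0\\ \varphi_{j+1}&\beta_j\end{pmatrix}$, where $\alpha_{n+1}=\Sigma\alpha_1$ and $\varphi_{n+1}=\Sigma\varphi_1$.

We call $X$ *exact* if its periodic continuation is an exact complex. The *kernel* of such an $X$ is $M=\operatorname{Ker}\alpha_1$, and the exact sequence
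$$0\to M\to X_1\to\cdots\to X_n\to\Sigma M\to0$$
defines a class $\delta_X\in\operatorname{Ext}^n(\Sigma M,M)$.

### 2.2 Periodicity classes

**Definition 1.** A *periodicity class* is a family $c_M\in\operatorname{Ext}^n(\Sigma M,M)$, for $M\in\mathcal A$, such that:

a) $f\,c_M=c_N\,\Sigma f$ for every $f:M\to N$;

b) $c_M:\Sigma M\to M[n]$ is invertible in $\underline{\mathcal A}$;

c) $\varepsilon\,c_N=(-1)^nc_M\,\Sigma\varepsilon$ for every $\varepsilon\in\operatorname{Ext}^1(N,M)$.

We denote by $\mathcal N_c$ the class of exact sequences $X$ with $\delta_X=c_M$, where $M$ is the kernel of $X$.

The basic example comes from an exact sequence of $\Lambda$-bimodules
$$0\to\Lambda\to P^1\to\cdots\to P^n\to{}_1\Lambda_\sigma\to0\tag{1}$$
with all $P^j$ projective. Let $\Sigma$ be the twist by $\sigma$. The sequence (1) splits on either side. Tensoring with $M$ therefore gives an exact $n$-$\Sigma$-sequence $X(M)$ with terms $M\otimes_\Lambda P^j$ and kernel $M$, and $M\mapsto X(M)$ is an exact functor.

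The classes $c_M=\delta_{X(M)}$ are induced by a morphism ${}_1\Lambda_\sigma\to\Lambda[n]$ in the derived category of bimodules. This gives a) and c), while b) holds because the $P^j$ are projective. We call $c$ the *standard* class. The same construction applies to graded modules when (1) is graded.

The next result is a form of Heller's parametrization [H], [GKO]. We include the proof to fix conventions.

**Proposition 2.1.** *For every periodicity class $c$, the class $\mathcal N_c$ is a pre-$n$-angulation.*

*Proof.* (F1) Only the last assertion needs an argument. Given $f:X_1\to X_2$, extend it to an exact sequence
$$0\to M\to X_1\to\cdots\to X_{n-1}\to N\to0$$
with all $X_j$ injective, and let $\gamma$ be its class. There is $\varepsilon\in\operatorname{Ext}^1(\Sigma M,N)$ with $\gamma\varepsilon=c_M$. By b), $\varepsilon$ is a stable isomorphism, so its middle term $X_n$ is projective. Splicing gives a member of $\mathcal N_c$.

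(F2) Let $X$ be exact, and let $\varepsilon$ be the class of $0\to M\to X_1\to M'\to0$, where $M'=\operatorname{Ker}\alpha_2$. Write $\delta_X=\varepsilon\gamma$, where $\gamma$ is given by $X_2,\dots,X_n$. The rotated sequence has class $(-1)^n\gamma\,\Sigma\varepsilon$. By c),
$$(\delta_X-c_M)\,\Sigma\varepsilon=(-1)^n\,\varepsilon\,\big((-1)^n\gamma\,\Sigma\varepsilon-c_{M'}\big).$$
Since $\varepsilon$ is a stable isomorphism, one difference vanishes exactly when the other does.

(F3) Let $f:M\to N$ be the induced map of kernels. By injectivity we can extend $(\varphi_1,\varphi_2)$ up to $\varphi_n$, and we obtain $g:\Sigma M\to\Sigma N$ with $c_Ng=fc_M=c_N\Sigma f$. By b), $\Sigma f-g$ factors through a projective module, hence through the epimorphism $Y_n\to\Sigma N$. Adding the resulting composite $X_n\to\Sigma M\to Y_n$ to $\varphi_n$ gives a morphism $X\to Y$. ∎

### 2.3 The obstruction to (F4)

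Fix a periodicity class $c$ and a short exact sequence $\xi:\ 0\to A\xrightarrow{i}E\xrightarrow{p}B\to0$. Put
$$\operatorname{Fl}(\xi)=i\,\operatorname{Ext}^n(\Sigma B,A)\,\Sigma p\ \subseteq\ \operatorname{Ext}^n(\Sigma E,E).$$
By a) and b) we have
$$\operatorname{Fl}(\xi)=i\,c_A\,\underline{\operatorname{Hom}}(\Sigma B,\Sigma A)\,\Sigma p=i\,\underline{\operatorname{Hom}}(B,A)\,p\,c_E.\tag{2}$$

**Definition 2.** A *$c$-resolution* of $\xi$ is a short exact sequence $0\to Y\to Z\to W\to0$ of exact $n$-$\Sigma$-sequences such that $Y,W\in\mathcal N_c$ and the sequence of kernels is $\xi$.

Suppose that $\varphi:X\to Y$ is a morphism between members of $\mathcal N_c$. Then $0\to Y\to C(\varphi)\to W\to0$ is a $c$-resolution of its sequence of kernels, because $W=(-\alpha_2,\dots,-\alpha_n,-\Sigma\alpha_1)$ is isomorphic to the rotation of $X$. Conversely, a $c$-resolution splits in each degree, so it is isomorphic to one of this form.

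**Lemma 2.2.** *If $Z$ and $Z'$ are the middle terms of two $c$-resolutions of $\xi$, then $\delta_Z-\delta_{Z'}\in\operatorname{Fl}(\xi)$.*

*Proof.* Split short exact sequences of injective modules are injective objects in the exact category of short exact sequences. So the identity of $\xi$ extends to a comparison map between the two resolutions, viewed as exact sequences from $\xi$ to $\Sigma\xi$. This map induces an endomorphism $(a,g,b)$ of $\Sigma\xi$ with
$$c_A=c_Aa,\qquad\delta_Z=\delta_{Z'}g,\qquad c_B=c_Bb.$$
By b), we can write $a-1=sj$ and $b-1=qr$, where $j:\Sigma A\to P$, $q:P'\to\Sigma B$, and $P,P'$ are projective. Extend $j$ to $\tilde j:\Sigma E\to P$ and lift $q$ to $\tilde q:P'\to\Sigma E$. The map
$$g-1-(\Sigma i)s\tilde j-\tilde q\,r\,(\Sigma p)$$
vanishes on $\Sigma A$ and has image in $\Sigma A$. Hence it equals $(\Sigma i)h(\Sigma p)$ for some $h:\Sigma B\to\Sigma A$. Therefore
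$$\delta_Z-\delta_{Z'}=\delta_{Z'}(\Sigma i)h(\Sigma p)=i\,c_A\,h\,\Sigma p.\qquad∎$$

**Lemma 2.3.** *Let $\varphi:X\to Y$ be a morphism between members of $\mathcal N_c$, and let $\xi$ be the sequence of kernels of its cone. Every element of $\delta_{C(\varphi)}+\operatorname{Fl}(\xi)$ is of the form $\delta_{C(\varphi')}$, where $\varphi'$ is a morphism with $\varphi'_j=\varphi_j$ for $j<n$.*

*Proof.* Here $A=\operatorname{Ker}\beta_1$ and $B=\operatorname{Ker}\alpha_2$. Let $h:\Sigma B\to\Sigma A$ be given. Since $\Sigma X_1$ is projective, there is $s:\Sigma X_1\to Y_n$ with $\beta_ns=h\,\Sigma\alpha_1$.

Put $\varphi'_n=\varphi_n+s\alpha_n$. Because $\alpha_n\alpha_{n-1}=0$ and $(\Sigma\alpha_1)\alpha_n=0$, this defines a morphism $\varphi'$. Its cone has the same sequence of kernels, since $n\geq 3$.

The identity on the first $n-1$ terms, together with $\begin{pmatrix}1&0\\-s&1\end{pmatrix}$ on the last, compares $C(\varphi)$ with $C(\varphi')$ and induces $1+(\Sigma i)h(\Sigma p)$ on $\Sigma E$. Thus
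$$\delta_{C(\varphi)}-\delta_{C(\varphi')}=i\,c_A\,h\,\Sigma p,$$
and (2) finishes the proof. ∎

The two lemmas, together with the correspondence between cones and resolutions, give the following criterion.

**Proposition 2.4.** *The pre-$n$-angulation $\mathcal N_c$ satisfies (F4) if and only if $\delta_Z-c_E\in\operatorname{Fl}(\xi)$ for every $c$-resolution $Z$ of every short exact sequence $\xi$. It suffices to check one resolution of each $\xi$.* ∎

For the standard class, $X(\xi)$ is a resolution with $\delta_Z=c_E$. So (F4) holds, which recovers the theorem of Amiot [Am] and Lin [Li].

## 3. The algebra $\Lambda$

In Sections 3 and 4 the field $K$ is algebraically closed. We fix $n\ge3$ and put $d=n-2$ and $e=n-1$.

### 3.1 The periodic resolution and the duality

Let $Q$ be a quiver of type $\mathbb A_{2n-1}$ whose orientation is invariant under the reflection of the diagram, and put $\Gamma=(KQ)^{\otimes d}$. Write $\nu_d$ for the Serre functor of $D^b(\Gamma)$ composed with $[-d]$. Our algebra is the higher preprojective algebra
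$$\Lambda=\bigoplus_{j\geq0}\operatorname{Hom}_{D^b(\Gamma)}(\Gamma,\nu_d^{-j}\Gamma).$$
We use the following known facts.

1. The algebra $\Gamma$ is $d$-representation-finite and $n$-homogeneous [HI]. In particular, $\nu_d^{-j}\Gamma$ is a module for $0\le j\le n-1$, and $\nu_d^{-(n-1)}\Gamma\cong D\Gamma$.

2. The algebra $\Lambda=\Lambda_0\oplus\dots\oplus\Lambda_{n-1}$ is self-injective [IO]. By (1), its socle lies in degree $n-1$. So a homogeneous Nakayama form identifies $D\Lambda$, up to a degree shift, with the twist of $\Lambda$ by a graded automorphism.

3. The algebra $\Lambda$ is stably bimodule $e$-Calabi–Yau with parameter one [IO], [AO]. That is, $\Omega^n_{\Lambda^{\rm env}}(\Lambda)$ and $\operatorname{Hom}_{\Lambda^{\rm env}}(\Lambda,\Lambda^{\rm env})$ are stably isomorphic as graded bimodules, after a degree shift by one.

As in [A, Section 2.3], the bimodule $\operatorname{Hom}_{\Lambda^{\rm env}}(\Lambda,\Lambda^{\rm env})$ is the inverse of $D\Lambda$. We therefore have a graded exact sequence (1) whose last term is a degree shift of $D\Lambda$.

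Let $\mathcal C$ be the stable category of $\Lambda$-modules, and $\mathcal D$ that of $\mathbb Z$-graded $\Lambda$-modules. By fact 3, the Serre functor $\Omega(-\otimes_\Lambda D\Lambda)$ of $\mathcal D$ is isomorphic to $\langle1\rangle[e]$. Here $\langle1\rangle$ is the degree shift, taken in the appropriate direction. For graded modules $X$ and $Y$ we have
$$\mathcal C(X,Y)=\bigoplus_j\mathcal D(X,Y\langle j\rangle),$$
and we say that the $j$-th summand has degree $j$.

**Lemma 3.1.** *There are linear forms $t_X:\mathcal C(X,X[e])\to K$ with the following properties.*

1. *For $f:X\to Y$ and $g:Y\to X[e]$ we have $t_X(gf)=t_Y(f[e]\,g)$, and this pairing between $f$ and $g$ is perfect.*
2. *$t_{X[2]}(f[2])=t_X(f)$.*
3. *If $X$ is graded, then $t_X$ vanishes in all degrees other than $1$.*

*Proof.* The forms come from the Auslander–Reiten formula
$$D\mathcal C(X,Y)\cong\mathcal C(Y,\Omega(X\otimes_\Lambda D\Lambda))$$
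and the isomorphism $\Omega(-\otimes_\Lambda D\Lambda)\cong[e]$. Both are natural and homogeneous, which gives 1 and 3.

The first isomorphism is obtained by applying the Nakayama duality for projective modules to complete resolutions. The second is induced by a morphism of complexes of bimodules. Each therefore commutes with $[1]$ up to a Koszul sign independent of the objects (cf. [K, Section 2]). So each commutes with $[2]$, which gives 2. ∎

### 3.2 The graded stable category

Put $(p_0,\dots,p_{d+1})=(2,n,2n,\dots,2n)$, so that
$$\sum_j\frac1{p_j}=\frac12+\frac1n+\frac{n-2}{2n}=1.\tag{3}$$
Let $\mathbb L$ be the abelian group generated by $\vec x_0,\dots,\vec x_{d+1},\vec c$ with relations $p_j\vec x_j=\vec c$. It grades the ring
$$R=K[X_0,\dots,X_{d+1}]\big/\big(\textstyle\sum_jX_j^{p_j}\big),\qquad\deg X_j=\vec x_j.$$
The category $\operatorname{coh}\mathbb X$ of sheaves on the associated Geigle–Lenzing projective space is the quotient of the category of finitely generated $\mathbb L$-graded $R$-modules by the finite dimensional ones. Put $\vec\omega=\vec c-\sum_j\vec x_j$.

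We need three results from [HIMO], valid in every characteristic; for the second see also [FU].

- The Serre functor of $D^b(\operatorname{coh}\mathbb X)$ is $(\vec\omega)[d]$.
- There is a triangle equivalence $\underline{\operatorname{CM}}^{\mathbb L}R\simeq D^b\big(\bigotimes_jK\mathbb A_{p_j-1}\big)$.
- If $\vec\omega$ is torsion, which here is the equality (3), then $\underline{\operatorname{CM}}^{\mathbb L}R\simeq D^b(\operatorname{coh}\mathbb X)$.

**Proposition 3.2.** *There is a triangle equivalence $\mathcal D\simeq D^b(\operatorname{coh}\mathbb X)$. Under it, $\langle1\rangle[1]$ is isomorphic to $(\vec\omega)$ as an additive functor.*

*Proof.* The algebra $\Lambda_0=\Gamma$ has finite global dimension. By [Y], $\mathcal D$ is therefore the bounded derived category of the Beilinson algebra of $\Lambda$. This is the triangular $(n-1)\times(n-1)$ matrix algebra with entries $\Lambda_{j-i}$.

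We follow Ladkani [La]. Let $P_1,\dots,P_{n-1}$ be the indecomposable projective modules over the linearly oriented quiver $\mathbb A_{n-1}$, numbered so that $\operatorname{Hom}(P_i,P_j)\ne0$ exactly when $i\le j$. The object $\bigoplus_j\nu_d^{-j}\Gamma\otimes P_j$ generates $D^b(\Gamma\otimes K\mathbb A_{n-1})$. By fact 1 of Section 3.1 and the Künneth formula, it is a tilting object whose endomorphism algebra is the Beilinson algebra. Thus
$$\mathcal D\simeq D^b\big(K\mathbb A_{n-1}\otimes(K\mathbb A_{2n-1})^{\otimes d}\big)\simeq D^b(\operatorname{coh}\mathbb X),$$
since the factor $K\mathbb A_{p_0-1}$ is $K$. Uniqueness of Serre functors gives $\langle1\rangle[e]\cong(\vec\omega)[d]$, and $e=d+1$. ∎

### 3.3 A triangle fixed by a shift

We put
$$(m,r)=(2,1)\ \text{ if $n$ is even},\qquad(m,r)=(1,2)\ \text{ if $n$ is odd}.$$
Note that $m$ divides $d$ and that $r$ divides $e$.

**Lemma 3.3.** *There is an exact sequence $0\to A\xrightarrow{i}E\xrightarrow{p}B\to0$ in $\operatorname{coh}\mathbb X$, with $A,B$ simple and $E$ indecomposable, which is isomorphic to its twist by $r\vec\omega$. Moreover, $E(j\vec\omega)\cong E$ only if $r$ divides $j$.*

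*Proof.* We work in the chart on which $X_1,\dots,X_{d+1}$ are invertible. Its graded coordinate ring is
$$S=S'\oplus X_0S',\qquad S'=K[X_1^{\pm1},\dots,X_{d+1}^{\pm1}].$$
Graded $S$-modules of finite length are sheaves on $\mathbb X$ supported in this chart.

The ring $S'$ has a unit in each degree of the subgroup $\mathbb L'=\langle\vec x_1,\dots,\vec x_{d+1}\rangle$, which has index two in $\mathbb L$. We have $\vec\omega\notin\mathbb L'$ and $2\vec\omega\in\mathbb L'$. The degree zero part $S_0$ is the Laurent polynomial ring in the $d$ variables $u_j=X_j^{p_j}/X_1^{p_1}$, for $j\geq2$. Finally, $X_0^2=-X_1^{p_1}q$, where $q=1+\sum_{j\geq2}u_j$.

Let $n$ be even. Choose a maximal ideal $\mathfrak m$ of $S_0$ with $q\notin\mathfrak m$, and an ideal $\mathfrak a\subset\mathfrak m$ of colength two. The ring $S[X_0^{-1}]$ has a unit in every degree. So its graded modules are equivalent to $S_0[q^{-1}]$-modules, and $(\vec\omega)$ is isomorphic to the identity functor on them. Take the sequence corresponding to
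$$0\to\mathfrak m/\mathfrak a\to S_0/\mathfrak a\to S_0/\mathfrak m\to0.$$

Let $n$ be odd. Choose $\mathfrak m$ with $q\in\mathfrak m$, and put $E=S/\mathfrak mS$, $A=X_0E$ and $B=E/A$. Then $E$ is uniserial, and $A$ and $B$ are simple modules concentrated in different cosets of $\mathbb L'$. A unit of degree $2\vec\omega$ identifies the sequence with its twist by $2\vec\omega$. For odd $j$, the tops of $E$ and $E(j\vec\omega)$ lie in different cosets, so these modules are not isomorphic. ∎

From now on we regard $A\xrightarrow{i}E\xrightarrow{p}B\to A[1]$ as a triangle in $\mathcal D$.

Let $\widetilde{\mathcal A}$ be the category of $\mathbb Z/m$-graded $\Lambda$-modules. It is the module category of a finite dimensional self-injective algebra $\widetilde\Lambda$, which is $\Lambda$ for odd $n$ and a double cover of $\Lambda$ for even $n$. Let $\widetilde{\mathcal C}$ be its stable category.

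Indecomposable objects of $\mathcal D$ remain indecomposable in $\mathcal C$ and in $\widetilde{\mathcal C}$. Two of them become isomorphic in $\widetilde{\mathcal C}$ exactly when they differ by a power of $\langle m\rangle$ (cf. [GG]).

**Corollary 3.4.** *The following assertions hold.*

1. *There are isomorphisms $u:A\to A[r]$ and $v:E\to E[r]$ in $\mathcal C$, of degree $r$, with $vi=i[r]\,u$.*
2. *In $\widetilde{\mathcal C}$, the object $E[j]$ is isomorphic to $E$ only if $j$ is even. It is never isomorphic to $A$ or to $B$.*

*Proof.* Assertion 1 follows from Lemma 3.3, since $\langle r\rangle[r]\cong(r\vec\omega)$.

For assertion 2, note that $E\langle j'\rangle\cong E(j'\vec\omega)[-j']$. If $E[j]\cong E\langle j'\rangle$ with $m\mid j'$, then $j=-j'$ and $E(j'\vec\omega)\cong E$. So $j$ is divisible by both $m$ and $r$, and hence is even. The last claim holds because the sheaves $A$ and $B$ have length one, while every twist of $E$ has length two. ∎

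## 4. A central element of the stable category

Composing shifts of $v$, we obtain isomorphisms in $\mathcal C$
$$\iota=v^{e/r}:E\to E[e],\qquad w=v^{2/r}:E\to E[2],$$
of degrees $e$ and $2$. Both are powers of $v$, so
$$w[e]\,\iota=\iota[2]\,w.\tag{4}$$
By Corollary 3.4(1), the composite $\iota i$ factors through $i[e]$. Hence
$$p[e]\,\iota\,i=0.\tag{5}$$

Let $\rho:\mathcal C(E,E)\to K$ be the residue map of this local algebra. By Lemma 3.1(1), there is a unique $z\in\mathcal C(E,E)$ such that
$$t_E(\iota\,a\,z)=\rho(a)\qquad\text{for all }a\in\mathcal C(E,E).\tag{6}$$
By Lemma 3.1(3), $z$ is homogeneous of degree $1-e=-d$. In particular, $z$ lies in the radical. Since $m$ divides both $d$ and $2$, the maps $z$ and $w$ are morphisms of $\widetilde{\mathcal C}$.

**Lemma 4.1.** *The following assertions hold in $\mathcal C$.*

1. *If $f:E\to X$ is not a split monomorphism, then $fz=0$. If $f:X\to E$ is not a split epimorphism, then $zf=0$.*
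2. *$w^{-1}\,z[2]\,w=z$.*
3. *$z\notin i\,\mathcal C(B,A)\,p$.*

*Proof.* 1) In the first case, write an arbitrary map $X\to E[e]$ as $\iota g$. Then $t_E(\iota gfz)=\rho(gf)=0$, and so $fz=0$.

In the second case, take any $g:E\to X[e]$. The composite $f[e]\,g$ is not invertible, so it equals $\iota a$ with $\rho(a)=0$. Thus $t_X(gzf)=t_E(f[e]\,gz)=0$, and so $zf=0$.

2) The rule $b\mapsto b'=w^{-1}b[2]w$ is an algebra automorphism of $\mathcal C(E,E)$, so it preserves $\rho$. By Lemma 3.1 and (4),
$$t_E(\iota b')=t_{E[2]}\big(w[e]\,\iota\,w^{-1}b[2]\big)=t_{E[2]}\big((\iota b)[2]\big)=t_E(\iota b).$$
Hence $z'$ also satisfies (6), and therefore $z'=z$.

3) For every $g:B\to A$, equation (5) gives
$$t_E(\iota\,i\,g\,p)=t_B(p[e]\,\iota\,i\,g)=0.$$
On the other hand, $t_E(\iota z)=1$ by (6). ∎

The passage from such a socle element to a natural transformation goes back to Linckelmann's work on graded centres [Lk].

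**Proposition 4.2.** *There is a natural endomorphism $\eta$ of the identity functor of $\widetilde{\mathcal C}$ such that*
$$\eta_{X[1]}=\eta_X[1],\qquad\eta^2=0,\qquad\eta_E=z,\qquad\eta_A=\eta_B=0.$$

*Proof.* Let $X$ be indecomposable in $\widetilde{\mathcal C}$. If there is an isomorphism $f:X\to E[j]$, put $\eta_X=f^{-1}z[j]f$. Otherwise put $\eta_X=0$.

We check that this does not depend on $j$ or $f$. By Corollary 3.4(2), two choices differ by shifts of $w^{\pm1}$ and by an automorphism of a shift of $E$. The former preserve $z$, by Lemma 4.1(2). The latter commute with $z$, because Lemma 4.1(1) gives $az=\rho(a)z=za$ for every endomorphism $a$.

It follows that $\eta$ commutes with isomorphisms and with $[1]$. Now let $f:X\to Y$ be a non-isomorphism between indecomposable objects of $\widetilde{\mathcal C}$. It does not split in $\mathcal C$ either, since the degree zero component of a splitting would be a splitting in $\widetilde{\mathcal C}$. So $f\eta_X=0=\eta_Yf$ by Lemma 4.1(1).

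Therefore $\eta$ extends additively to a natural transformation. We have $z^2=0$ because $z$ lies in the radical, and $\eta_A=\eta_B=0$ by Corollary 3.4(2). ∎

## 5. Proof of the main theorems

**Proof of Theorem 1.1.** The graded sequence (1) of Section 3.1 gives an automorphism $\Sigma$ of $\widetilde{\mathcal A}$ and a standard periodicity class $c$. For $\lambda\in K$ put
$$c^\lambda_M=(1+\lambda\eta_M)\,c_M.$$
By Proposition 4.2, $1+\lambda\eta$ is a natural automorphism commuting with $[1]$. Hence $c^\lambda$ is a periodicity class, and $\mathcal N_\lambda=\mathcal N_{c^\lambda}$ is a pre-$n$-angulation by Proposition 2.1.

The classes $c^\lambda_E$ are pairwise distinct. By (F1), $E$ is the kernel of a member of each $\mathcal N_\lambda$, so the $\mathcal N_\lambda$ are pairwise distinct too. We have already seen that $\mathcal N_0$ satisfies (F4).

Let $\lambda\ne0$. Realize the triangle of Section 3.3 by an exact sequence
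$$\xi:\ 0\to A\to E\oplus P\to B\to0$$
in $\widetilde{\mathcal A}$, with $P$ projective. Since $\eta_A=\eta_B=0$, the sequences $X(A)$ and $X(B)$ belong to $\mathcal N_\lambda$. Thus $Z=X(E\oplus P)$ is the middle term of a $c^\lambda$-resolution of $\xi$. Disregarding the projective summand, we have
$$\delta_Z-c^\lambda_E=-\lambda\,z\,c_E.$$

The subgroup $\operatorname{Fl}(\xi)$ does not depend on the periodicity class, and by (2) it equals $i\,\widetilde{\mathcal C}(B,A)\,p\,c_E$. Since $c_E$ is invertible, Lemma 4.1(3) shows that it does not contain $\lambda zc_E$. By Proposition 2.4, $\mathcal N_\lambda$ does not satisfy (F4). ∎

For the rest of the paper, $K$ is perfect, $n\geq 4$ is even and $\Lambda=K[x]/(x^3)$. Let $\psi(x)=x+x^2$, and let $\Sigma M$ be the space $M$ with $x$ acting as $\psi(x)$.

The non-projective indecomposable modules are $M_1=K$ and $M_2=K[x]/(x^2)$. In the stable category, all four morphism spaces between them are one-dimensional. The composites $M_1\to M_2\to M_1$ and $M_2\to M_1\to M_2$ vanish.

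The functor $\Sigma$ is the identity on the modules annihilated by $x^2$, and every module is stably isomorphic to one of these. So the identity extends uniquely to a natural isomorphism $\zeta:\Sigma\to1$ on the stable category.

**Lemma 5.1.** *For every short exact sequence $\xi:0\to A\to E\to B\to0$ of $\Lambda$-modules, there is an isomorphism $\theta:\Sigma\xi\to\xi$ whose components represent $\zeta_A,\zeta_E,\zeta_B$.*

*Proof.* We first show that $\xi$ can be graded, with $\deg x=1$. Free summands of $A$ or $B$ split off from $\xi$, so we may assume that there are none.

The class of $\xi$ is a stable morphism $\Omega B\to A$. After splitting off isomorphisms, it consists of two independent blocks $M_1^a\to M_2^{b}$ and $M_2^{a'}\to M_1^{b'}$, and each block can be diagonalized. So $\xi$ is a direct sum of sequences whose end terms are indecomposable or zero. For those, $\operatorname{Ext}^1$ has dimension at most one, and the class is homogeneous of degree zero after a shift.

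For a graded module $M$, define $\theta_M(y)=(1+x)^{-j}y$ for $y$ of degree $j$. Then
$$\theta_M\big((x+x^2)y\big)=xy-jx^2y=x\,\theta_M(y).$$
So $\theta_M:\Sigma M\to M$ is an isomorphism, and it is natural for graded maps.

On a shift of $M_1$ or $M_2$, the map $\theta_M$ is multiplication by $1-jx$ for some integer $j$. This is stably the identity. Every graded module is a direct sum of graded cyclic modules, so $\theta_M$ represents $\zeta_M$. ∎

**Proof of Theorem 1.2.** The bimodule resolution of $\Lambda$ has period two. So there is a sequence (1) with $\sigma=1$, and we let $c_M\in\operatorname{Ext}^n(M,M)$ be its standard class. Put $c'_M=c_M\zeta_M$.

Conditions a) and b) of Definition 1 are clear for $c'$. Condition c) holds because Lemma 5.1 gives $\varepsilon\,\zeta_B=\zeta_A\,\Sigma\varepsilon$ for all $\varepsilon\in\operatorname{Ext}^1(B,A)$. Thus $c'$ is a periodicity class for $\Sigma$.

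Given $\xi$, tensor its terms with (1) and identify the final copy of $\xi$ with $\Sigma\xi$ by means of $\theta$. The result is a $c'$-resolution of $\xi$ with $\delta_Z=c_E\zeta_E=c'_E$. By Propositions 2.1 and 2.4, $\mathcal N_{c'}$ is an $n$-angulation.

Suppose that some $n$-angulation of $(\operatorname{proj}\Lambda,\Sigma)$ were algebraic over $K$. Then there would be a dg $K$-algebra $T$ which is an $(n-2)\mathbb Z$-cluster tilting object of its perfect derived category, together with a $K$-linear equivalence
$$(\operatorname{add}T,[n-2])\simeq(\operatorname{proj}\Lambda,\Sigma).$$
Thus $H^0(T)\cong\Lambda$, and $H^{2-n}(T)$ is the twist of the bimodule $\Lambda$ by $\psi$ or by $\psi^{-1}$.

By the derived Auslander–Iyama correspondence [JM, Theorem A], the bimodule $H^{2-n}(T)$ is stably isomorphic to $\Omega^n_{\Lambda^{\rm env}}(\Lambda)\cong\Lambda$. Both bimodules are indecomposable and non-projective, so they are isomorphic. This is impossible: the left and right actions of $x$ agree on $\Lambda$, but differ on its twist by $\psi^{\pm1}$. ∎

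**Corollary 5.2.** *For every $n\geq4$, the higher octahedral axiom of [BT] does not follow from (F1)–(F3), even for Hom-finite Krull–Schmidt categories with finitely many indecomposable objects. For every $n\geq 4$ there is also a non-algebraic $n$-angulated category.*

*Proof.* The first assertion follows from Theorem 1.1 and the equivalence of axioms proved in [BT]. For odd $n$, the second is the theorem of [BJT]. For even $n$, apply Theorem 1.2 with $K=\mathbb Q$. In that case linearity of the enhancement is no restriction, because a dg ring whose cohomology is a $\mathbb Q$-algebra is quasi-isomorphic to a dg $\mathbb Q$-algebra. ∎

**Remark 5.3.** We do not decide whether the category of Theorem 1.2 is a cluster tilting subcategory of a triangulated category without an enhancement.

## References

[A] E. Andreu Juan, *The Hochschild cohomology ring of preprojective algebras of type $\mathbb L_n$*, arXiv preprint (2010).

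[Am] C. Amiot, *On the structure of triangulated categories with finitely many indecomposables*, Bull. Soc. Math. France 135 (2007).

[AO] C. Amiot, S. Oppermann, *Higher preprojective algebras and stably Calabi–Yau properties*, Math. Res. Lett. 21 (2014).

[BJT] P. A. Bergh, G. Jasso, M. Thaule, *Higher $n$-angulations from local rings*, J. London Math. Soc. 93 (2016).

[BT] P. A. Bergh, M. Thaule, *The axioms for $n$-angulated categories*, Algebr. Geom. Topol. 13 (2013).

[CI+] X.-W. Chen, S. O. Ivanov, J. Liu, X.-S. Lu, V. Sosnilo, C. Zhang, *Pretriangulated categories failing (TR4)*, arXiv:2608.09777.

[DM] J. Díaz Cabrera, F. Muro, *An exotic finite pretriangulated category over any algebraically closed field*, arXiv:2608.15203.

[FU] M. Futaki, K. Ueda, *Homological mirror symmetry for Brieskorn–Pham singularities*, Selecta Math. 17 (2011).

[GG] R. Gordon, E. L. Green, *Graded Artin algebras*, J. Algebra 76 (1982).

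[GKO] C. Geiss, B. Keller, S. Oppermann, *$n$-angulated categories*, J. Reine Angew. Math. 675 (2013).

[H] A. Heller, *Stable homotopy categories*, Bull. Amer. Math. Soc. 74 (1968).

[HI] M. Herschend, O. Iyama, *$n$-representation-finite algebras and twisted fractionally Calabi–Yau algebras*, Bull. London Math. Soc. 43 (2011).

[HIMO] M. Herschend, O. Iyama, H. Minamoto, S. Oppermann, *Representation theory of Geigle–Lenzing complete intersections*, Mem. Amer. Math. Soc. 285 (2023).

[HL] P. He, B. Le, *From pre-triangulation to triangulation: obstructions and exact lifting*, arXiv:2609.08684.

[IO] O. Iyama, S. Oppermann, *Stable categories of higher preprojective algebras*, Adv. Math. 244 (2013).

[JM] G. Jasso, F. Muro, *The derived Auslander–Iyama correspondence*, arXiv:2208.14413.

[K] B. Keller, *Calabi–Yau triangulated categories*, in Trends in Representation Theory of Algebras and Related Topics, EMS (2008).

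[La] S. Ladkani, *On derived equivalences of lines, rectangles and triangles*, J. London Math. Soc. 87 (2013).

[Li] Z. Lin, *A general construction of $n$-angulated categories using periodic injective resolutions*, J. Pure Appl. Algebra 223 (2019).

[Lk] M. Linckelmann, *On graded centres and block cohomology*, Proc. Edinburgh Math. Soc. 52 (2009).

[MSS] F. Muro, S. Schwede, N. Strickland, *Triangulated categories without models*, Invent. Math. 170 (2007).

[N] A. Neeman, *Some new axioms for triangulated categories*, J. Algebra 139 (1991).

[Y] K. Yamaura, *Realizing stable categories as derived categories*, Adv. Math. 248 (2013).
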